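\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\proofof}[1]{\par\medskip\noindent\underline{Proof of #1}\par\nobreak\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\begin{document}
\title[Decay for fifth order dispersive equations]{A short proof of the decay estimates for fifth order nonlinear dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaza, Linares and Ponce showed that for many fifth order dispersive equations a solution, or a difference of two solutions, which starts in $L^2(e^{a_0x_+^{5/4}}dx)$ lies at later times in $L^2(e^{a(t)x_+^{5/4}}dx)$, with an explicit $a(t)$. We give a short proof of these results. An exact identity for Kato's bounded weight controls the growth of the norm of $L^2(e^{\beta x}dx)$ for all $\beta\ge1$, and an integration in $\beta$ finishes the argument. The proof also gives a larger $a(t)$, needs no polynomial decay of the solutions, and applies to a wider class of nonlinearities.
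\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the decay as $x\to+\infty$ of real solutions of
\begin{equation}\label{eq}
\partial_t u-\partial_x^5u+P(u,\partial_xu,\partial_x^2u,\partial_x^3u)=0,\qquad x\in\R,\quad t\in[0,T],
\end{equation}
where $P$ is a real polynomial all of whose monomials have degree at least two. The basic example is the initial value problem (IVP)
\begin{equation}\label{ivp}
\begin{cases}
\partial_tu-\partial_x^5u+b_1u\,\partial_x^3u+b_2\,\partial_xu\,\partial_x^2u+b_3u^2\partial_xu=0,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
with $b_1,b_2,b_3\in\R$. For $(b_1,b_2,b_3)=(10,20,-30)$ this is the fifth order member of the KdV hierarchy. Equations of the form \eqref{eq} also model the interaction of short and long waves \cite{benney} and anharmonic lattices \cite{lisher}.

Local well-posedness of \eqref{ivp} in $H^s(\R)$ is due to Ponce \cite{ponce} for $s\ge4$, to Kwon \cite{kwon} for $s>5/2$, and to Kenig and Pilod \cite{KP} and Guo, Kwak and Kwon \cite{GKK} for $s\ge2$. For general $P$, Kenig, Ponce and Vega \cite{KPV} developed a local theory in weighted Sobolev spaces.

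In \cite{kato83} Kato proved that the KdV flow preserves $L^2(e^{\beta x}dx)$, $\beta>0$, forward in time. Much stronger decay cannot persist. By a theorem of Escauriaza, Kenig, Ponce and Vega \cite{EKPV1}, two solutions of KdV in a suitable class coincide if their difference lies in $L^2(e^{ax_+^{3/2}}dx)$ at two times, with $a$ large and $x_+=\max\{x,0\}$. Dawson \cite{dawson} and Isaza \cite{isaza} obtained results of this type for equations of higher order. On the other hand, Isaza, Linares and Ponce \cite{ILP0} showed that the weight $e^{ax_+^{3/2}}$ does propagate for KdV if $a$ is allowed to decrease in time; see also \cite{IL}.

For \eqref{eq} the exponent suggested by the fundamental solution is $5/4$. In \cite{ILP} Isaza, Linares and Ponce proved that an initial bound in $L^2(e^{a_0x_+^{5/4}}dx)$ yields a bound at time $t$ in $L^2(e^{a(t)x_+^{5/4}}dx)$, where
\begin{equation}\label{a}
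a(t)=\frac{a_0}{\sqrt[4]{1+k\,a_0^4\,t}}.
\end{equation}
Their Theorems 1.1 and 1.3, on one solution, and Theorems 1.2 and 1.4, on the difference of two, are stated respectively with
\begin{equation}\label{kILP}
k=11\,\frac{5^5}{4^5}\qquad\text{and}\qquad k=\frac{5^5}{4^5}\Big(\frac32+\frac{25}{4(5-\epsilon)}\Big),\quad 0<\epsilon\ll1.
\end{equation}
Their proof, the only one known to us, uses time dependent weights glued from four pieces, the last being a Taylor polynomial of $e^{a(t)x^{5/4}}$. A nonlinear differential inequality of order five is verified on each piece. For one solution the proof also needs a preliminary persistence theorem, weighted interpolation and a regularization of the data.

We shall prove all four theorems without these steps. From now on
\[
a_0>0,\qquad k>\frac{5^5}{4^5}\qquad\text{and}\qquad T>0
\]
are arbitrary, and $a(t)$ is given by \eqref{a}. Equations hold in the sense of distributions, and $\|\cdot\|_{s,2}$ is the norm of $H^s(\R)$. Constants may depend on $a_0$, $k$, $T$ and the polynomial $P$ without mention. We begin with the IVP \eqref{ivp}.

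\begin{theorem}\label{theorem1}
Let $u\in C([0,T]:H^4(\R))$ solve \eqref{ivp}, with $u_0\in L^2(e^{a_0x_+^{5/4}}dx)$. Then
\begin{equation}\label{decay1}
\sup_{[0,T]}\int e^{a(t)x_+^{5/4}}u^2(x,t)\,dx\le c\int e^{a_0x_+^{5/4}}u^2(x,0)\,dx,
\end{equation}
where $c$ depends only on a bound for $\sup_{[0,T]}\|u(t)\|_{4,2}$.
\end{theorem}

\begin{theorem}\label{theorem2}
Let $u_1\in C([0,T]:H^7(\R))$ and $u_2\in C([0,T]:H^4(\R))$ solve the equation in \eqref{ivp}, and let $w=u_1-u_2$. Then
\begin{equation}\label{decay2}
\sup_{[0,T]}\int e^{a(t)x_+^{5/4}}w^2(x,t)\,dx\le c\int e^{a_0x_+^{5/4}}w^2(x,0)\,dx,
\end{equation}
where $c$ depends only on a bound for $\sup_{[0,T]}(\|u_1(t)\|_{7,2}+\|u_2(t)\|_{4,2})$.
\end{theorem}

With more regularity the same estimates hold for every equation \eqref{eq}.

\begin{theorem}\label{theorem3}
Any solution $u\in C([0,T]:H^{10}(\R))$ of \eqref{eq} satisfies \eqref{decay1}, where $c$ depends only on a bound for $\sup_{[0,T]}\|u(t)\|_{10,2}$.
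\end{theorem}

\begin{theorem}\label{theorem4}
If $u_1,u_2\in C([0,T]:H^{10}(\R))$ solve \eqref{eq}, then $w=u_1-u_2$ satisfies \eqref{decay2}, where $c$ depends only on a bound for $\sup_{[0,T]}(\|u_1(t)\|_{10,2}+\|u_2(t)\|_{10,2})$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(i)] Theorems \ref{theorem1}--\ref{theorem4} contain the theorems of \cite{ILP} with the same numbers, since both values in \eqref{kILP} exceed $5^5/4^5$. Three hypotheses of \cite{ILP} are relaxed. In Theorem \ref{theorem2}, $H^7$ replaces $H^8$. In Theorems \ref{theorem2} and \ref{theorem4} the solutions need no polynomial decay. In Theorems \ref{theorem3} and \ref{theorem4}, $P$ need not be affine in $\partial_x^3u$.

\item[(ii)] The estimates of \cite{ILP}, like ours, involve norms of the solutions on $[0,T]$. The constants are recorded there in terms of the data, the solutions being those of a local theory which bounds these norms. The same conversion applies here. For \eqref{ivp}, if $s\ge2$ and $u_0\in H^s(\R)$, the solution exists up to a time $T=T(\|u_0\|_{s,2})$ and $\sup_{[0,T]}\|u(t)\|_{s,2}\le c(\|u_0\|_{s,2})$; see \cite[Theorem 1.1]{KP} and the a priori estimate stated after it. This conversion is our only use of a local theory.

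\item[(iii)] The threshold $5^5/4^5$ comes from the free equation. For it the exact exponential growth rate of $\int u^2e^{\beta x}dx$ is $\max_{\xi\in\R}2\operatorname{Re}(i\xi-\beta/2)^5=\beta^5/4$.
\end{itemize}
\end{remarks}

The weight $e^{a(t)x_+^{5/4}}$ never enters our energy estimates. We use only the weight $(1+e^{-\beta(x-y)})^{-1}$, and the point is that it gives the rate $\beta^5/4$ with no loss (Lemma \ref{lemma1}). The nonlinear terms cost lower powers of $\beta$. An integration in $\beta$ then produces both the exponent $5/4$ and the function $a(t)$ (Lemma \ref{lemma2}). Theorem \ref{theorem1} follows in a few lines. The other three theorems are cases of the following linear statement.

\begin{theorem}\label{theorem5}
Let $w\in C([0,T]:H^4(\R))$ solve
\begin{equation}\label{linear}
\partial_tw-\partial_x^5w+\sum_{j=0}^3p_j(x,t)\,\partial_x^jw=0,
\end{equation}
with $w$ and the $p_j$ real, and put $q=3\partial_xp_3-2p_2$. Assume that
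\begin{gather*}
p_0\in C([0,T]:H^1(\R)),\qquad p_1\in C([0,T]:H^2(\R)),\\
p_3\in C([0,T]:H^4(\R)),\qquad q\in C^1([0,T]:H^1(\R)),
\end{gather*}
with all four norms bounded by some $K>0$. Then \eqref{decay2} holds with $c=c(K)$.
\end{theorem}

Our tools have earlier sources, although we prove everything we need. The bounded weight is Kato's \cite{kato83}, and it is used for fixed $\beta$ in \cite[Section 5]{ILP}. The identity \eqref{identity} below is an instance of the formula for the commutator of a Fourier multiplier with $\tanh$, which underlies Kato's work on positive commutators \cite{kato91}; see also \cite{HK}. The passage from linear to superlinear exponential weights by integration in the parameter is taken from the work of Escauriaza, Kenig, Ponce and Vega on Schr\"odinger equations, and \eqref{laplace} is a one-sided case of \cite[(2.12)]{EKPV2}. It is related to Davies' method for heat kernels \cite{davies}. The integrations by parts in the lower order terms follow \cite{ILP}. Finally, the proof of Theorem \ref{theorem5} pairs local smoothing with a maximal function bound, in the manner of \cite{KPV}.

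Section 2 contains the two lemmas on weights. Theorems \ref{theorem1} and \ref{theorem2} are proved in Section 3, and Theorems \ref{theorem3} and \ref{theorem4} in Section 4. Section 5, which depends only on Section 2, gives the proof of Theorem \ref{theorem5}.

\section{The weights}

For $\beta\ge1$ and $y\in\R$ let
\[
\phi(x)=\phi_y(x)=\frac1{1+e^{-\beta(x-y)}}.
\]
Then $0<\phi<1$ and $\phi'=\beta\phi(1-\phi)>0$. Differentiating this relation twice gives
\begin{equation}\label{derivatives}
|\phi^{(j)}|\le\beta^j\phi,\qquad j=1,2,3.
\end{equation}
Constants denoted by $c$ never depend on $\beta$ or $y$. We also set
\[
\kappa=\frac{4^4}{5^5}\,k>\frac14.
\]

\begin{lemma}\label{lemma1}
Let $w\in C([0,T]:H^4(\R))$ and $\partial_tw-\partial_x^5w=F\in C([0,T]:L^2(\R))$. Then for every $\epsilon\in[0,1]$
\begin{equation}\label{energy}
\frac d{dt}\int w^2\phi\,dx+\epsilon\int(\partial_x^2w)^2\phi'\,dx
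\le\Big(\frac14+\epsilon\Big)\beta^5\int w^2\phi\,dx+2\int Fw\phi\,dx.
\end{equation}
\end{lemma}

\proofof{Lemma \ref{lemma1}}
Since $w\in C^1([0,T]:H^{-1})\cap C([0,T]:H^1)$, the function $\int w^2\phi\,dx$ is $C^1$ in $t$, with derivative $2\langle\partial_tw,w\phi\rangle$. So we must show that
\begin{equation}\label{form}
2\langle f^{(5)},f\phi\rangle+\epsilon\int(f'')^2\phi'\,dx\le\Big(\frac14+\epsilon\Big)\beta^5\int f^2\phi\,dx,\qquad f\in H^4(\R).
\end{equation}
By density and translation we may take $f\in C_0^\infty(\R)$ and $y=0$. Put
\[
\lambda=\frac\beta2,\qquad v=f\sqrt{\phi'}=\frac{\sqrt\beta\,f}{2\cosh\lambda x},\qquad V=v''+\lambda^2v,
\]
so that $f\phi=\beta^{-1/2}e^{\lambda x}v$ and $f(1-\phi)=\beta^{-1/2}e^{-\lambda x}v$. Odd derivatives are skew-symmetric, and in particular $\int f\phi\,\partial_x^5(f\phi)\,dx=0$. Hence
\begin{equation}\label{identity}
\begin{split}
2\int f\phi\,\partial_x^5f\,dx&=2\int f\phi\,\partial_x^5\big(f(1-\phi)\big)\,dx
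=\frac1\lambda\int v\,(\partial_x-\lambda)^5v\,dx\\
&=-5\|v''\|_2^2+10\lambda^2\|v'\|_2^2-\lambda^4\|v\|_2^2
=\frac{\beta^4}4\|v\|_2^2-5\|V\|_2^2.
\end{split}
\end{equation}
As $\|v\|_2^2\le\beta\int f^2\phi\,dx$, this proves \eqref{form} for $\epsilon=0$, the only case needed for Theorem \ref{theorem1}.

For $\epsilon>0$ note that $f''\sqrt{\phi'}=V+2\lambda\tanh(\lambda x)\,v'$, and that
\[
4\lambda^2\|v'\|_2^2=4\lambda^4\|v\|_2^2-4\lambda^2\int Vv\,dx\le8\lambda^4\|v\|_2^2+\|V\|_2^2.
\]
Therefore $\int(f'')^2\phi'\,dx\le4\|V\|_2^2+\beta^4\|v\|_2^2$. Adding $\epsilon$ times this inequality to \eqref{identity} gives \eqref{form}. \qed

\begin{lemma}\label{lemma2}
Let $w\in C([0,T]:L^2(\R))$. Suppose that there is a constant $A$ such that
\begin{equation}\label{kato}
\int w^2(x,t)\phi_y(x)\,dx\le A\,e^{\kappa\beta^5t}\int w^2(x,0)\phi_y(x)\,dx
\end{equation}
for all $\beta\ge1$, $y\in\R$ and $t\in[0,T]$. Then \eqref{decay2} holds with $c=c(A)$.
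\end{lemma}

\proofof{Lemma \ref{lemma2}}
We have $\phi_y\uparrow1$ as $y\to-\infty$, and $e^{\beta y}\phi_y(x)\uparrow e^{\beta x}$ as $y\to+\infty$. By monotone convergence the first limit, with $\beta=1$, gives $\|w(t)\|_2^2\le Ae^{\kappa T}\|w(0)\|_2^2$. This bounds the part $x\le0$ of the left side of \eqref{decay2}. The second limit gives
\begin{equation}\label{exp}
\int w^2(x,t)e^{\beta x}\,dx\le A\,e^{\kappa\beta^5t}\int w^2(x,0)e^{\beta x}\,dx.
\end{equation}
Define
\[
\mu(t)=\frac{4^4}{5^5a(t)^4}=\mu(0)+\kappa t,\qquad
W(x,t)=\int_1^\infty e^{xr^{2/5}-\mu(t)r^2}\,dr.
\]
Take $\beta=r^{2/5}$ in \eqref{exp}, multiply by $e^{-\mu(t)r^2}$ and integrate over $r\ge1$. By Tonelli's theorem,
\[
\int w^2(x,t)W(x,t)\,dx\le A\int w^2(x,0)W(x,0)\,dx.
\]
Since $0<\mu(0)\le\mu(t)\le\mu(T)$, it remains to check that, with $\mu=\mu(t)$,
\begin{equation}\label{laplace}
W(x,t)\le\sqrt{\pi/\mu}\;e^{a(t)x_+^{5/4}}\quad(x\in\R),\qquad
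W(x,t)\ge e^{-8\mu}e^{a(t)x^{5/4}}\quad(x>0).
\end{equation}

The upper bound is clear for $x\le0$. For $x>0$ the exponent $h(r)=xr^{2/5}-\mu r^2$ has the critical point $r_*=(x/(5\mu))^{5/8}$, and
\[
h(r_*)=4\mu r_*^2=a(t)x^{5/4},\qquad h''(r)=-2\mu-\tfrac65\,\mu\,(r_*/r)^{8/5}.
\]
From $h''\le-2\mu$ we get $h(r)\le h(r_*)-\mu(r-r_*)^2$ for all $r>0$, and hence the upper bound. For $r\ge r_*$ we have $h''\ge-4\mu$, so $h(r)\ge h(r_*)-2\mu(r-r_*)^2$. Integrating $e^h$ over $[r_*+1,r_*+2]$ gives the lower bound. \qed

\section{Proofs of Theorem \ref{theorem1} and Theorem \ref{theorem2}}

\proofof{Theorem \ref{theorem1}}
We apply Lemma \ref{lemma1} to $u$, with $\epsilon=0$ and $F=-b_1u\,\partial_x^3u-b_2\,\partial_xu\,\partial_x^2u-b_3u^2\partial_xu$. One integration by parts in the term with $b_2$ gives
\[
2\int Fu\phi\,dx=\int\Big[\big((b_2-2b_1)\partial_x^3u-2b_3u\,\partial_xu\big)\phi+b_2\,\partial_x^2u\,\phi'\Big]u^2\,dx
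\le c\beta\int u^2\phi\,dx,
\]
because $\phi'\le\beta\phi$ and $\|\partial_x^ju\|_\infty\le c\|u\|_{4,2}$ for $j\le3$. Since $\kappa>1/4$, there is $c_1\ge0$ such that $\beta^5/4+c\beta\le\kappa\beta^5+c_1$ for all $\beta\ge1$. Thus
\[
\frac d{dt}\int u^2\phi\,dx\le(\kappa\beta^5+c_1)\int u^2\phi\,dx.
\]
So $u$ satisfies \eqref{kato} with $A=e^{c_1T}$, and Lemma \ref{lemma2} gives \eqref{decay1}. \qed

\proofof{Theorem \ref{theorem2}}
The difference $w$ solves \eqref{linear} with
\begin{align*}
p_3&=b_1u_1,& p_1&=b_2\,\partial_x^2u_2+b_3u_1^2,\\
p_2&=b_2\,\partial_xu_1,& p_0&=b_1\partial_x^3u_2+b_3(u_1+u_2)\partial_xu_2.
\end{align*}
Since $H^s(\R)$ is an algebra for $s\ge1$, the coefficients $p_0$, $p_1$, $p_3$ are as required in Theorem \ref{theorem5}. The equation gives $\partial_tu_1\in C([0,T]:H^2)$, so $q=(3b_1-2b_2)\partial_xu_1$ belongs to $C^1([0,T]:H^1)$. All four norms are bounded in terms of $\sup_{[0,T]}(\|u_1\|_{7,2}+\|u_2\|_{4,2})$, and Theorem \ref{theorem5} applies. \qed

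\section{Proofs of Theorem \ref{theorem3} and Theorem \ref{theorem4}}

Theorem \ref{theorem3} is the case $u_2=0$ of Theorem \ref{theorem4}.

\proofof{Theorem \ref{theorem4}}
Write $P=P(z_0,z_1,z_2,z_3)$ and $U_i=(u_i,\partial_xu_i,\partial_x^2u_i,\partial_x^3u_i)$. By \eqref{eq}, $\partial_tu_i\in C([0,T]:H^5)$. So the components of $U_i$ lie in the algebra
\[
X=C([0,T]:H^7(\R))\cap C^1([0,T]:H^2(\R)),
\]
with norms bounded in terms of $\sup_{[0,T]}\|u_i\|_{10,2}$. The difference $w$ solves \eqref{linear} with
\[
p_j=\int_0^1\frac{\partial P}{\partial z_j}\big(\theta U_1+(1-\theta)U_2\big)\,d\theta,\qquad j=0,1,2,3.
\]
Each $p_j$ is a polynomial without constant term in the components of $U_1$ and $U_2$. Hence $p_j\in X$ and $q=3\partial_xp_3-2p_2\in C^1([0,T]:H^1)$, with the corresponding bounds, and Theorem \ref{theorem5} applies. \qed

\section{Proof of Theorem \ref{theorem5}}

By Lemma \ref{lemma2} it suffices to prove \eqref{kato}. We first bound $q^2$ by an integrable function that does not depend on time. Let $I_y=[y-1,y]$ and
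\[
g(y)=4\|q(0)\|_{H^1(I_y)}^2+4T\int_0^T\|\partial_tq(s)\|_{H^1(I_y)}^2\,ds.
\]
We use the inequality $\sup_{I_y}f^2\le2\|f\|_{H^1(I_y)}^2$, the formula $q(t)=q(0)+\int_0^t\partial_tq\,ds$ and Fubini's theorem to obtain
\begin{equation}\label{maximal}
\sup_{[0,T]}q^2(x,t)\le g(y)\quad\text{if }x\le y\le x+1,\qquad
\int g\,dy\le G:=4(1+T^2)K^2.
\end{equation}
Fix $\epsilon\in(0,1]$ with $\frac14+\epsilon<\kappa$, and let $\eta=\epsilon/(20G)$.

Next we apply Lemma \ref{lemma1} with $F=-\sum_jp_j\partial_x^jw$. Integrating by parts with the help of the identity $2w\,\partial_x^3w=3\partial_x(w\,\partial_x^2w)-\frac12\partial_x^3(w^2)$, we find
\begin{align*}
2\int Fw\phi\,dx&=\int(q\phi+3p_3\phi')\,w\,\partial_x^2w\,dx
+\int\Big(\partial_x(p_1\phi)-\frac12\partial_x^3(p_3\phi)-2p_0\phi\Big)w^2\,dx\\
&\le\eta\int q^2(\partial_x^2w)^2\phi\,dx+\frac\epsilon2\int(\partial_x^2w)^2\phi'\,dx+c\beta^3\int w^2\phi\,dx.
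\end{align*}
The last line follows from Young's inequality, Sobolev embedding and \eqref{derivatives}. Choose $c_1\ge0$ so that $(\frac14+\epsilon)\beta^5+c\beta^3\le\Lambda:=\kappa\beta^5+c_1$ for all $\beta\ge1$. With $E_y(t)=\int w^2(x,t)\phi_y(x)\,dx$, inequality \eqref{energy} yields
\[
E_y'+\frac\epsilon2\int(\partial_x^2w)^2\phi_y'\,dx\le\Lambda E_y+\eta\int q^2(\partial_x^2w)^2\phi_y\,dx.
\]
Fix $\beta$ and $t$, and consider the finite measure $d\nu=e^{-\Lambda s}(\partial_x^2w(x,s))^2\,dx\,ds$ on $\R\times[0,t]$. Multiplying by $e^{-\Lambda s}$ and integrating in time, we get for every $y\in\R$
\begin{equation}\label{N}
e^{-\Lambda t}E_y(t)+\frac\epsilon2\int\phi_y'\,d\nu\le N_y:=E_y(0)+\eta\int q^2\phi_y\,d\nu<\infty.
\end{equation}

We absorb the last integral by averaging over $y$. Let $z\in\R$. The inequality $(1+e^\sigma)(1+e^\tau)\ge1+e^{\sigma+\tau}$ shows that $\phi_z(y)\phi_y(x)\le\phi_z(x)$, and so $\phi_z(y)N_y\le N_z$. Moreover, by \eqref{maximal} and the monotonicity of $\phi_z$,
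\[
\int g(y)\phi_z(y)\phi_y'(x)\,dy\ge q^2(x,s)\phi_z(x)\int_x^{x+1}\phi_y'(x)\,dy\ge\frac15\,q^2(x,s)\phi_z(x),
\]
since the integral over $[x,x+1]$ equals $\frac12-(1+e^\beta)^{-1}$. Now drop the first term of \eqref{N}, multiply by $g(y)\phi_z(y)$ and integrate in $y$. The result is
\[
\frac\epsilon{10}\int q^2\phi_z\,d\nu\le G\,N_z,\qquad\text{that is,}\qquad
\eta\int q^2\phi_z\,d\nu\le\frac12N_z.
\]
Hence $N_z\le2E_z(0)$, and \eqref{N} with $y=z$ gives $E_z(t)\le2e^{\Lambda t}E_z(0)$. This proves \eqref{kato} with $A=2e^{c_1T}$. \qed

\begin{thebibliography}{99}

\bibitem{benney} D. J. Benney, \emph{A general theory for interactions between short and long waves}, Stud. Appl. Math. \textbf{56} (1977), 81--94.

\bibitem{davies} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. \textbf{109} (1987), 319--333.

\bibitem{dawson} L. Dawson, \emph{Uniqueness properties of higher order dispersive equations}, J. Differential Equations \textbf{236} (2007), 199--236.

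\bibitem{EKPV1} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{On uniqueness properties of solutions of the $k$-generalized KdV equations}, J. Funct. Anal. \textbf{244} (2007), 504--535.

\bibitem{EKPV2} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Uncertainty principle of Morgan type and Schr\"odinger evolutions}, J. Lond. Math. Soc. (2) \textbf{83} (2011), 187--207; arXiv:0909.3287.

\bibitem{GKK} Z. Guo, C. Kwak and S. Kwon, \emph{Rough solutions of the fifth-order KdV equations}, J. Funct. Anal. \textbf{265} (2013), 2791--2829.

\bibitem{HK} I. Herbst and T. L. Kriete, \emph{The Howland--Kato commutator problem}, arXiv:1804.05227.

\bibitem{isaza} P. Isaza, \emph{Unique continuation principle for high order equations of Korteweg-de Vries type}, Electron. J. Differential Equations \textbf{2013}, No. 246, 1--25.

\bibitem{IL} P. Isaza and C. A. Le\'on, \emph{On optimal exponential decay properties of solutions to the Korteweg-de Vries equation}, J. Differential Equations \textbf{263} (2017).

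\bibitem{ILP0} P. Isaza, F. Linares and G. Ponce, \emph{On decay properties of solutions of the $k$-generalized KdV equation}, Comm. Math. Phys. \textbf{324} (2013), 129--146; arXiv:1211.1633.

\bibitem{ILP} P. Isaza, F. Linares and G. Ponce, \emph{Decay properties for solutions of fifth order nonlinear dispersive equations}, J. Differential Equations \textbf{258} (2015), 764--795. Statements are quoted from arXiv:1403.0682.

\bibitem{kato83} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{kato91} T. Kato, \emph{Positive commutators $i[f(P),g(Q)]$}, J. Funct. Anal. \textbf{96} (1991), 117--129.

\bibitem{KP} C. E. Kenig and D. Pilod, \emph{Well-posedness for the fifth-order KdV equation in the energy space}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2551--2612; arXiv:1205.0169.

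\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Higher-order nonlinear dispersive equations}, Proc. Amer. Math. Soc. \textbf{122} (1994), 157--166.

\bibitem{kwon} S. Kwon, \emph{On the fifth-order KdV equation: local well-posedness and lack of uniform continuity of the solution map}, J. Differential Equations \textbf{245} (2008), 2627--2659.

\bibitem{lisher} E. J. Lisher, \emph{Comments on the use of the Korteweg-de Vries equation in the study of anharmonic lattices}, Proc. Roy. Soc. London Ser. A \textbf{339} (1974), 119--126.

\bibitem{ponce} G. Ponce, \emph{Lax pairs and higher order models for water waves}, J. Differential Equations \textbf{102} (1993), 360--381.

\end{thebibliography}

\end{document}
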